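\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\weak}{\mathsf{weak}\mbox{-}}
\newcommand{\qAM}[2]{\mathsf{qAM}_{1}^{[#1]}(#2)}
\newcommand{\DTIME}[1]{\mathsf{DTIME}(#1)}
\newcommand{\DSPACE}[1]{\mathsf{DSPACE}(#1)}
\newcommand{\LL}{\mathtt{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\title{Turing-equivalent automata using a single qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yakary{\i}lmaz proved that every Turing-recognizable language has a weak qAM proof system with perfect completeness whose verifier is a finite automaton with a four-dimensional quantum register. In this paper, we prove the same statement, in the same model, with a single qubit. This is optimal. One qubit also suffices for one-way q-alternating automata. Under strong soundness, we show that finite automata with one qubit verify with perfect completeness exactly the languages in $\DTIME{2^{O(n)}}$.

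A superoperator is normally implemented with an ancilla, so we also consider verifiers limited to unitary operators and projective measurements. With a public coin, one qubit is still enough to verify every Turing-recognizable language with arbitrarily small two-sided error. Without the coin, three basis states are necessary and sufficient.
\end{abstract}

\section{Introduction}

Condon and Lipton \cite{CL89} discovered that a finite automaton with private coins can verify every Turing-recognizable language, provided that soundness is \textit{weak}: a nonmember must be accepted with small probability, but the verifier may run forever on it. With public coins, the same verifiers are confined to $\mathsf{P}$ \cite{Co89,DS92}. Yakary{\i}lmaz \cite{Yak12} showed that a fixed-size quantum register can take the place of privacy. His \textit{qAM} verifier reveals every measurement outcome, and yet it verifies every Turing-recognizable language, even with perfect completeness. In this paper, we determine how large the register has to be.

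The protocol of \cite{Yak12} uses four basis states. It keeps the encodings of consecutive configurations of a Turing machine in different amplitudes and compares them by subtraction. Later protocols for debates \cite{YSD14} and for $\mathsf{PSPACE}$ \cite{Yak25} build on the same two-qubit comparison, and we know of no earlier Turing-equivalent qAM verifier with a smaller register. Dimension two is a real obstacle for this method, since pairs of words do not embed in $2\times2$ matrices \cite{CHK99}. Very recently, Quartz, Shevchenko, De Sterck, and Liu \cite{QSDL26} proved that mortality and projective reachability are undecidable for $2\times 2$ matrices. These problems ask whether a target is hit \textit{exactly}. A proof system needs more, because a verifier can hardly distinguish a hit from a near miss. Our proofs do not use their result.

Our main result (Theorem \ref{thm:main}) is that \textit{one qubit is enough}, with rational amplitudes, perfect completeness, and any desired soundness error. A one-dimensional register is classical, so the dimension is optimal. We store the G\"odel number of two counters as the ratio of the two amplitudes. The prover announces the results of the zero tests, and the verifier occasionally asks it to justify an announcement by factoring the stored number. Challenges of this kind are a standard device in games on counters, e.g.\ \cite{NPR16}. The difficulty here is that a challenged prover may stall until the protocol restarts. We prevent this by damping only one of the two amplitudes, so that stalling leads to an infinite computation with a substantial probability.

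For strong soundness, it was shown in \cite{Yak12} that five basis states suffice for $\DTIME{2^{O(n)}}$. We show that one qubit suffices, and that, with perfect completeness, one qubit gives nothing more (Theorem \ref{thm:strong}). The results of \cite{Yak12} on q-alternation also hold with one qubit (Section \ref{sec:alt}).

One may object that a superoperator hides an ancilla. We therefore also study verifiers that use only unitary operators and projective measurements, as in the automata of Ambainis and Watrous \cite{AW02} and the proof systems of Zheng, Qiu, and Gruska \cite{ZQG13}. On a qubit, these operations either preserve all distances between states or erase the state. Nevertheless, one qubit and a public coin are still Turing-equivalent (Theorem \ref{thm:proj}). Without the coin, the threshold is exactly three basis states (Theorems \ref{thm:qutrit} and \ref{thm:dec}). The following table gives the smallest dimension with which all Turing-recognizable languages can be verified.
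\begin{center}
\begin{tabular}{|l|c|c|}
\hline
operations of the verifier & bounded error & perfect completeness\\
\hline
superoperators (the model of \cite{Yak12}) & 2 & 2\\
unitaries, projective measurements, and a coin & 2 & 2 or 3\\
unitaries and projective measurements only & 3 & 3 or 4\\
\hline
\end{tabular}
\end{center}
We leave the last two entries of the right column open. We also make no attempt to optimize the running times.

\section{Preliminaries}

A \textit{qAM verifier} \cite{Yak12} has a finite control, a two-way read-only input head, and a register with basis $\ket1,\ldots,\ket d$. It has no work tape unless a space bound $s(n)$ is given. In each step, it either receives a symbol from the prover or applies a \textit{superoperator} $\{E_1,\ldots,E_k\}$, where $\sum_i E_i^\dagger E_i=I$. On a unit vector $\psi$, outcome $i$ occurs with probability $\|E_i\psi\|^2$, leaves the register in the direction of $E_i\psi$, and is announced to the prover. The entries of the \textit{operation elements} $E_i$ are rational. If we never normalize, we obtain the \textit{unconditional vector} of a branch, whose squared norm is the probability of that branch. The prover is an arbitrary function of the input and the history. An illegal reply is read as a fixed legal one.

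The register is initialized to $\ket\varphi$ by $\{\ket\varphi\bra j\}_j$. A fair coin consists of four copies of $\frac12 I$, two for heads and two for tails.

A verifier \textit{weakly verifies} $\LL$ with error $\epsilon<\frac12$ if
\begin{enumerate}
\item every $x\in\LL$ is accepted with probability at least $1-\epsilon$ with some prover, and
\item every $x\notin\LL$ is accepted with probability at most $\epsilon$ with every prover.
\end{enumerate}
It has \textit{perfect completeness} if the probability in (1) is $1$, and \textit{strong soundness} if every $x\notin\LL$ is rejected with probability at least $1-\epsilon$ with every prover. For perfect completeness, dimension $d$, and space $O(s)$, we denote the weak and strong classes by $\weak\qAM{d}{s}$ and $\qAM{d}{s}$, respectively. Our starting point is the following.

\begin{fact}\label{fact:source}
\cite[Theorems 2--4 and their proofs]{Yak12}
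The class $\weak\qAM{4}{1}$ contains all Turing-recognizable languages. Moreover, $\DTIME{2^{O(n)}}\subseteq\qAM{5}{1}$, and $\DTIME{2^{2^{O(s)}}}\subseteq\qAM{5}{s}$ for space-constructible $s\in\Omega(\log n)$.
\end{fact}

Conversely, every weakly verified language is Turing-recognizable, since we can search for a finite strategy that is accepted with probability above $\frac12$.

As in \cite{Fr81,CL89,AW02,Yak12}, our protocols repeat a fixed \textit{round}. A round accepts, rejects, asks for a \textit{restart}, or never ends. For a given prover, we write $a$ for the probability that the round accepts, and $\ell$ for its \textit{loss}, the probability that it rejects or never ends. The loss of a subroutine is defined in the same way, conditioned on the subroutine being called.

\begin{lemma}\label{lem:rounds}
Fix an input.
\begin{enumerate}
\item[(i)] A prover that repeats a strategy with $a>0$ is accepted with probability $a/(a+\ell)$.
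\item[(ii)] If $a\le\epsilon\ell$ for every one-round strategy, then every prover is accepted with probability at most $\epsilon$.
\item[(iii)] If, in addition, every round ends almost surely and $\ell$ has a positive lower bound over all strategies, then every prover is rejected with probability at least $1-\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is a geometric series. For (ii), condition on the history before each round and sum over the rounds. The losses of different rounds are disjoint events, so their total probability is at most 1. In (iii), the verifier halts almost surely.
\end{proof}

When checking these hypotheses, we may assume that a coin shows only heads or tails. The remaining bits of its outcomes are independent randomness, which we can fix in advance and then average over.

We simulate two-counter machines, and represent counter values $i,j$ by $N=2^i3^j$. For $\pi\subseteq\{2,3\}$, let $S_\pi$ be the set of positive integers whose set of prime divisors is exactly $\pi$. The two zero tests together tell the machine for which $\pi$ we have $N\in S_\pi$.

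\begin{fact}\label{fact:minsky}
\cite{Mi67}
For every Turing-recognizable $\LL$, there is a deterministic machine $\MM$ with a finite control, a one-way input head that may pause, and a number $N$, initially $1$, with the following properties.
\begin{itemize}
\item A step depends on the state, the scanned symbol, and the set $\pi$ with $N\in S_\pi$. It multiplies $N$ by some $k\in\{2,3,\frac12,\frac13\}$, where $k=\frac1p$ is allowed only if $p\in\pi$.
\item On $x\in\LL$, it reaches its accepting state with $N=1$. On $x\notin\LL$, it runs forever.
\end{itemize}
\end{fact}

This form is obtained by emptying the counters before acceptance, replacing rejection by a loop, and replacing each idle step by an increment and a decrement.

Our verifiers run the finite control of $\MM$ on \textit{claims} $\pi_0,\pi_1,\ldots$ made by the prover. This produces multipliers $k_t$ and positive rationals $N_0=1$, $N_{t+1}=k_tN_t$. If $x\notin\LL$ and the accepting state is reached after $T$ steps, then there is a \textit{first false claim}: an index $t<T$ such that $N_t$ is a positive integer outside $S_{\pi_t}$. We detect it by using
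\begin{equation}\label{eq:gap}
\left|\frac1N-\frac1M\right|\ge\frac1{N(N+1)}\ge\frac1{2N^2}
\qquad\mbox{for positive integers } M\ne N.
\end{equation}

\section{qAM with one qubit}

We begin with the main theorem.

\begin{theorem}\label{thm:main}
The class $\weak\qAM{2}{1}$ is exactly the class of Turing-recognizable languages. One fixed finite set of rational superoperators serves for all languages and all error bounds $\epsilon>0$.
\end{theorem}
\begin{proof}
Let $\MM$ be the machine of Fact \ref{fact:minsky} for $\LL$, and let $\delta\le\epsilon/576$ be a power of $\frac12$. We write
\[
[\alpha,\beta]=\frac15\begin{pmatrix}3\alpha\\4\beta\end{pmatrix}.
\]
Besides the coin and the initialization to $[1,1]$, the verifier uses the following operations.
\begin{itemize}
\item For $j\in\{1,2\}$ and $p\in\{2,3\}$, the \textit{damping} $\mathcal D_{j,p}$ has a main element, which divides the $j^{th}$ coordinate by $p$ and keeps the other one, and $p^2-1$ auxiliary elements equal to $\frac1p\ket j\bra j$. An auxiliary outcome causes a restart.
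\item The \textit{comparison} measures in the basis $\frac15(3,4)^T$, $\frac15(4,-3)^T$ and rejects on the second outcome. On the unconditional vector $[\alpha,\beta]$, it rejects with probability $(\frac{12}{25})^2(\alpha-\beta)^2$.
\end{itemize}

A round starts with the vector $[1,1]$, with $\MM$ in its initial state, and with the input head at the left end. In step $t=0,1,\ldots$, the prover claims $\pi_t$, and then the verifier tosses a coin.
\begin{itemize}
\item On heads, it \textit{audits} the claim. It applies $\mathcal D_{1,p}$ once for each $p\in\pi_t$. Then, as long as the prover names further primes $p\in\pi_t$, it applies $\mathcal D_{1,p}$ for each of them. When the prover stops, it makes the comparison, and restarts unless this rejects.
\item On tails, it performs the step of $\MM$. If $k_t=p$, it applies $\mathcal D_{2,p}$. If $k_t=\frac1p$, it applies $\mathcal D_{1,p}$ twice and $\mathcal D_{2,p}$ once.
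\end{itemize}
When $\MM$ reaches its accepting state, the verifier makes the comparison. Unless this rejects, it accepts with probability $\delta$ and restarts otherwise.

The unconditional vector at the beginning of step $t$ is $\gamma_t[N_t,1]$, where $\gamma_0=1$ and $\gamma_{t+1}=\gamma_t/(p\sqrt2)$ for $k_t=p^{\pm1}$. Since $N_{t+1}\ge N_t/p$,
\begin{equation}\label{eq:mono}
\gamma_{t+1}/N_{t+1}\le\gamma_t/N_t .
\end{equation}

Let $x\in\LL$. The honest prover makes true claims, and in an audit it completes the prime factorization of $N_t$. Every comparison is then made on a multiple of $[1,1]$, and the round is finite. So $\ell=0$ and $a>0$, and $x$ is accepted with probability 1.

Let $x\notin\LL$, and fix a one-round strategy with $a>0$. Then $\MM$ is led to its accepting state in some number $T$ of steps, and
\[
a\le\delta\gamma_T^2\max(N_T,1)^2 .
\]
Consider the audit of the first false claim, made in step $t$. After primes with product $M$ have been used, the unconditional vector is $\frac{\gamma_t}{\sqrt2}[N_t/M,1]$. There are two cases.
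\begin{itemize}
\item The prover stops. Then $M\in S_{\pi_t}$, so $M\neq N_t$, and $|N_t/M-1|\ge1/(2N_t)$ by (\ref{eq:gap}). The verifier rejects with probability at least $\frac12(\frac6{25})^2\gamma_t^2/N_t^2$.
\item The prover never stops. The second coordinate is never damped, so the round continues forever with probability at least $\frac12(\frac45)^2\gamma_t^2$.
\end{itemize}
In both cases, by (\ref{eq:mono}),
\[
\ell\ge\frac{\gamma_t^2}{36N_t^2}\ge\frac{\gamma_T^2}{36N_T^2}.
\]
If $N_T\le2$, this gives $a\le4\delta\gamma_T^2\le576\,\delta\ell$. If $N_T>2$, the final comparison gives
\[
\ell\ge\left(\tfrac{12}{25}\right)^2\gamma_T^2(N_T-1)^2\ge\gamma_T^2N_T^2/18,
\]
and so $a\le18\,\delta\ell$. Thus $a\le\epsilon\ell$, and Lemma \ref{lem:rounds} completes the proof.
\end{proof}

For $d=1$, a finite-state verifier on a given input is a Markov decision process of linear size, so its language is in $\mathsf P$ by linear programming (cf.\ \cite{Co89}).

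\begin{corollary}
Finite-state qAM verifiers of dimension $d$ weakly verify all Turing-recognizable languages if and only if $d\ge2$. This holds with or without perfect completeness.
\end{corollary}

Reachability is known to be undecidable for general quantum Markov decision processes \cite{BBA14,YY14}. By Theorem \ref{thm:main}, already for one qubit under finite classical control, no algorithm distinguishes optimal reachability probability $1$ from probability at most $\epsilon$.

We next turn to strong soundness. The other two inclusions of Fact \ref{fact:source} also hold with one qubit, and there they become equalities.

\begin{theorem}\label{thm:strong}
$\qAM{2}{1}=\DTIME{2^{O(n)}}$. For every space-constructible $s\in\Omega(\log n)$,
\[
\qAM{2}{s}=\DTIME{2^{2^{O(s)}}}.
\]
\end{theorem}
\begin{proof}
The two directions are Lemmas \ref{lem:lower} and \ref{lem:upper} in Appendix \ref{app:strong}.
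\end{proof}

\section{Projective qAM}

We call a finite-state verifier \textit{projective} if it uses only unitary operators, projective measurements, and a public fair coin. We call it \textit{coin-free} if it does not use the coin. In these two models, the matrix entries may be complex algebraic numbers. The register is initialized by a measurement followed by a unitary operator.

With a third basis state, the $j^{th}$ coordinate of a qubit can be multiplied by any algebraic $r\in(0,1)$. We rotate the plane of $\ket j$ and $\ket3$ by $\arccos r$, measure whether the register is in $\ket3$, and restart if it is. With a second qubit, both the damping and the coin can be implemented by a measurement of that qubit. So Theorem \ref{thm:main} has the following consequence.

\begin{corollary}
Every Turing-recognizable language is weakly verified with perfect completeness by a projective verifier of dimension $3$, and by a coin-free verifier of dimension $4$.
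\end{corollary}

We now save one more dimension in each model, at the price of an arbitrarily small completeness error. The tool is a \textit{spin}: the verifier applies a fixed rotation by an irrational multiple of $\pi$ as many times as the prover requests. An \textit{ideal prover} may instead choose any angle. Suppose that an ideal prover has a finite round with $\ell=0$ and $a>0$. Both quantities are continuous in the finitely many angles, and actual spins approximate every angle. By Lemma \ref{lem:rounds}(i), actual provers are then accepted with probability arbitrarily close to 1.

\begin{theorem}\label{thm:proj}
For every Turing-recognizable $\LL$ and every $\epsilon>0$, there is a one-qubit projective verifier, with entries in $\mathbb Q(i)$, whose acceptance probability has supremum $1$ on every member and is at most $\epsilon$ on every nonmember.
\end{theorem}

We first describe the subroutines. We represent the state by its Bloch vector, a unit vector $v=(v_1,v_2,v_3)$, and call $v_3$ its \textit{height}. Let $e_1,e_2,e_3$ be the coordinate vectors and $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices. To \textit{check} a unit vector $w$ is to apply the measurement $\frac12(I\pm w\cdot\sigma)$ and to reject on the negative outcome. This rejects with probability $|v-w|^2/4$.

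We spin about $e_3$ and about the axes
\[
u_2=(1,0,-2),\quad u_3=(1,0,-3),\quad u_{1/2}=(2,0,-1),\quad u_{1/3}=(3,0,-1).
\]
For an axis $u$ with $|u|^2=1,5,10$, we use the unitary operator $\alpha I-i\beta\,u\cdot\sigma$ with $(\alpha,\beta)=(\frac35,\frac45),(\frac23,\frac13),(\frac37,\frac27)$, respectively. It rotates about $u$ by $2\arccos\alpha$. This is an irrational multiple of $\pi$, since $2\alpha$ is not an algebraic integer.

Let $c=\frac7{25}$, and let $w_0=(\frac{24}{25},0,c)$ be the Bloch vector of $\frac15(4,3)^T$. The number $N$ will be stored as the height $c/N$.
\begin{itemize}
\item $\mathtt{compare}$: Spin about $e_3$ and check $w_0$.
\item $\mathtt{scale}(k)$: Spin about $e_3$ and toss a coin. On heads, spin about $u_k$, check $e_2$, and restart unless this rejects. On tails, apply $\frac12(I+i\sigma_1+i\sigma_2+i\sigma_3)$ and return. This operator permutes the axes cyclically and makes $v_1$ the new height.
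\item $\mathtt{audit}(\pi)$: Call $\mathtt{scale}(p)$ once for each $p\in\pi$, and then for each further $p\in\pi$ named by the prover. When the prover stops, call $\mathtt{compare}$, and restart unless this rejects.
\end{itemize}

At height $h$, the loss of $\mathtt{compare}$ is at least $(h-c)^2/4$. Suppose that $\mathtt{scale}(k)$ is called at height $h$ and returns height $kh+\xi$ on tails. Then, at the time of the coin toss, the distance from $v$ to the plane $u_k^\perp$ is $|\xi|/\sqrt{1+k^2}\ge|\xi|/\sqrt{10}$. A spin about $u_k$ preserves this distance, and $e_2\in u_k^\perp$. Therefore
\begin{equation}\label{eq:scale}
\mbox{the loss of this call is at least } \xi^2/80 .
\end{equation}
Both bounds remain valid if the spin before the check never ends.

Let $A_\pi=\{0\}\cup\{c/M: M\in S_\pi\}$.

\begin{lemma}\label{lem:audit}
If $\mathtt{audit}(\pi)$ is called at height $h$ and has loss $\ell$, then $\dist(h,A_\pi)\le18\sqrt\ell$.
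\end{lemma}
\begin{proof}
Follow the branch on which every coin shows tails. Let $h_0=h$ and $h_{j+1}=p_jh_j+\xi_j$ be the successive heights, and let $M_j=p_0\cdots p_{j-1}\ge2^j$. The branch completes $j$ calls with probability $2^{-j}$. So (\ref{eq:scale}) gives $|\xi_j|\le9\cdot2^{j/2}\sqrt\ell$, and
\[
\left|\frac{h_j}{M_j}-h\right|\le\sum_{i<j}\frac{|\xi_i|}{M_{i+1}}\le\frac92\sqrt\ell\,\sum_{i\ge0}2^{-i/2}\le16\sqrt\ell .
\]
If there are infinitely many calls, then $h_j/M_j\to0\in A_\pi$. If the branch enters an endless spin after $j$ calls, then $|h_j/M_j|\le2^{-j}\le\ell\le\sqrt\ell$. Otherwise, it executes $\mathtt{compare}$ after $j$ calls. Then $M_j\in S_\pi$ and $2^{-j}(h_j-c)^2/4\le\ell$, so $|h_j/M_j-c/M_j|\le2\sqrt\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $\lambda=\frac1{16}$ and $\eta=\frac1{500}$, and let $\delta\le\epsilon\eta^2$ be a power of $\frac12$. A round starts at $w_0$. In step $t$, the prover claims $\pi_t$ and the verifier tosses a coin. On heads, it calls $\mathtt{audit}(\pi_t)$. On tails, it performs the step of $\MM$, calls $\mathtt{scale}(1/k_t)$, tosses six more coins, and restarts unless all six show tails. In the accepting state of $\MM$, it calls $\mathtt{compare}$. Unless this rejects, it accepts with probability $\delta$ and restarts otherwise.

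Let $x\in\LL$. The ideal prover makes true claims and gives correct factorizations. In each call of $\mathtt{scale}(k)$, both $h$ and $kh$ then lie in $(0,c]$. So $h^2+(kh)^2<1$, and the first spin can achieve $v_1=kh$. Now $v\in u_k^\perp$, and the second spin can move $v$ to $e_2$. Every call of $\mathtt{compare}$ is made at height $c$, where the spin can reach $w_0$. The round is finite with $\ell=0$ and $a>0$, as required.

Let $x\notin\LL$, and fix a one-round strategy with $a>0$. On the all-tails branch, $\MM$ is led to its accepting state in some number $T$ of steps. Each step uses eight coins, so step $t$ is reached with probability $\lambda^{2t}$, and $a\le\delta\lambda^{2T}$. It suffices to show that $\ell>\eta^2\lambda^{2T}$.

Suppose not. Let $h_0=c$ and $h_{t+1}=h_t/k_t+\xi_t$ be the heights on this branch. Each of the two subroutines of step $t$ is called with probability $\lambda^{2t}/2$. By (\ref{eq:scale}), Lemma \ref{lem:audit}, and the bound for $\mathtt{compare}$,
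\[
|\xi_t|\le13\eta\lambda^{T-t},\qquad
\dist(h_t,A_{\pi_t})\le26\eta\lambda^{T-t},\qquad
|h_T-c|\le2\eta .
\]
Let $y_t=c/N_t$. We have $|h_{t+1}-y_{t+1}|\le3|h_t-y_t|+|\xi_t|$ and $3+13=1/\lambda$. So, by induction,
\[
|h_t-y_t|\le\eta\lambda^{T-t}\qquad(0\le t\le T).
\]
In particular, $y_T\ge c-3\eta\ge\frac14$. Since $y_{t+1}\le3y_t$, it follows that $y_t\ge\frac14\,3^{-(T-t)}$. At the first false claim, (\ref{eq:gap}) now gives
\[
27\eta\,16^{-(T-t)}\ \ge\ \dist(y_t,A_{\pi_t})\ \ge\ \frac{c}{2N_t^2}\ \ge\ y_t^2\ \ge\ \frac1{16}\,9^{-(T-t)} .
\]
This is impossible, because $27\eta<\frac1{16}$.
\end{proof}

Without the coin, a three-dimensional verifier cannot branch into an audit and a continuation that both retain the stored number, since at most one outcome of a nontrivial projective measurement has rank above one. We replace the audit by a test that leaves the state intact.

\begin{theorem}\label{thm:qutrit}
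For every Turing-recognizable $\LL$ and every $\epsilon>0$, there is a coin-free verifier of dimension $3$ whose acceptance probability has supremum $1$ on every member and is at most $\epsilon$ on every nonmember.
\end{theorem}
\begin{proof}
The vector $\alpha\ket1+\beta\ket2$ stores $z=\beta/\alpha\in\mathbb C\cup\{\infty\}$. We use the chordal metric
\[
\chi(z,z')=\frac{|z-z'|}{\sqrt{(1+|z|^2)(1+|z'|^2)}},
\]
which is the sine of the angle between the two lines, and half the distance between their Bloch vectors. Let $X=i\mathbb R\cup\{\infty\}$. The first Bloch coordinate of $z$ is $2\re z/(1+|z|^2)$, and it vanishes on $X$. Hence
\begin{equation}\label{eq:axis}
\chi(z,X)\ge|\re z|/(1+|z|^2).
\end{equation}
By the singular value decomposition, any fixed M\"obius map with algebraic coefficients can be applied to $z$ by unitary operators and dampings. It succeeds with positive probability, and otherwise the round restarts.

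The \textit{test} for $X$ is as follows. Apply the Hadamard operator, which maps $X$ to the circle $|\alpha|=|\beta|$, and let $(\alpha,\beta,0)$ be the resulting unit vector. Map it unitarily to $(\alpha,\beta/\sqrt2,\beta/\sqrt2)$. Spin the phase of the third coordinate, which multiplies it by some $\tau$ with $|\tau|=1$. Then measure whether the state is $(1,0,-\sqrt2)/\sqrt3$, and reject if it is. With $\xi=\alpha-\tau\beta$, this happens with probability $|\xi|^2/3$. The remaining vector has coordinates
\[
\left((2\alpha+\tau\beta)/\sqrt6,\ \beta/\sqrt2\right)
\]
in the orthonormal basis $(\sqrt2,0,1)/\sqrt3$, $(0,1,0)$. A fixed unitary operator and a fixed damping turn it into a multiple of $(\alpha-\xi/3,\beta,0)$. Finally, apply the Hadamard operator again.

The vector $(\alpha,\beta)$ is at distance $|\xi|$ from $(\tau\beta,\beta)$, which represents a point of the circle unless $\beta=0$. In that exceptional case, $|\xi|=1$. So, if the test has loss $\ell'$ and turns $z$ into $z'$, then
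\begin{equation}\label{eq:test}
\chi(z,X)\le2\sqrt{\ell'}\qquad\mbox{and}\qquad\chi(z,z')\le2\sqrt{\ell'} .
\end{equation}
If $z\in X$, an ideal prover achieves $\ell'=0$.

A round starts with $z=1$. A step of $\MM$ is simulated as follows.
\begin{enumerate}
\item The prover names $r\in\{1,\ldots,6\}$. This is read as the claim $\pi=\{p\in\{2,3\}:p\mid r\}$, which determines the multiplier $k$.
\item The verifier adds $r(-1+ki)$ to $z$. Then it adds $6(-1+ki)$ as many times as the prover requests.
\item The verifier makes the test and multiplies $z$ by $-i$.
\end{enumerate}
All the added numbers are Gaussian integers of modulus below $19$. We call each addition, test, or multiplication a \textit{move}. Let the integer $\Lambda\ge2$ be a Lipschitz constant, for $\chi$, of these finitely many additions and of the multiplication. Let $\lambda=1/(\Lambda+2)$ and $\eta=\frac1{400}$. After each move, both coordinates are damped by $\lambda$.

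In the accepting state of $\MM$, the verifier measures whether $z=1$ and rejects if not, which happens with probability $\chi(z,1)^2$. Otherwise, by one more measurement, it accepts with a fixed positive probability $\delta\le\epsilon\eta^2$, and restarts with the remaining probability.

Let $x\in\LL$. At $z=N$, the ideal prover chooses $r\equiv N\pmod 6$ and has $N(-1+ki)$ added in total. The test is made at $z=kNi$, and the step ends at $z=kN$. The round is finite with $\ell=0$ and $a>0$.

Let $x\notin\LL$, and fix a one-round strategy with $a>0$. The only continuing branch makes a finite number $T$ of moves. Let $P_t$ be its probability after $t$ moves, and $z_t$ the number stored at that time. Then $P_T\le\lambda^{2(T-t)}P_t$ and $a\le\delta P_T$. It suffices to show that $\ell>\eta^2P_T$.

Suppose not. Then $\chi(z_T,1)\le\eta$, and a test made on $z_t$ has loss at most $\eta^2\lambda^{2(T-t)}$. Let $y_t$ be the Gaussian integer obtained from $1$ by the first $t$ moves when the tests are skipped. By (\ref{eq:test}) and the choice of $\lambda$, induction gives $\chi(z_t,y_t)\le\eta\lambda^{T-t}$. So $\chi(y_T,1)\le2\eta$. Every Gaussian integer $y\ne1$ satisfies $1+|y|^2\le5|y-1|^2$, and hence $\chi(y,1)\ge1/\sqrt{10}$. Therefore $y_T=1$, and $|y_t|\le1+19(T-t)$ for all $t$.

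If a test is made on $z_t$ and $j=T-t$, then (\ref{eq:axis}) and (\ref{eq:test}) give
\[
|\re y_t|\le3\eta\,4^{-j}\left(1+(1+19j)^2\right)<1,
\]
and so $\re y_t=0$. Now consider a step of $\MM$ that starts with $y$ equal to the true value $N$. The total added in this step must be $N(-1+ki)$. Thus $r\equiv N\pmod6$, the claim is true, and the next step starts with $y=kN$. By induction, all claims are true, which contradicts $x\notin\LL$.
\end{proof}

The next theorem shows that the coin in Theorem \ref{thm:proj} and the third basis state in Theorem \ref{thm:qutrit} are both needed.

\begin{theorem}\label{thm:dec}
Every language weakly verified by a one-qubit coin-free verifier is decidable.
\end{theorem}
\begin{proof}
The algorithm is given in Appendix \ref{app:dec}.
\end{proof}

\section{q-Alternation with one qubit}\label{sec:alt}

In a \textit{q-alternating} machine \cite{Yak12}, the replies of the prover become existential choices, and the outcomes of nonzero probability become universal choices. An input is accepted if some existential strategy yields a finite tree with only accepting leaves. A q-1AFA is such a machine with a one-way input head and no work tape. A q-alternating machine is \textit{strong} if all its paths halt.

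\begin{theorem}
Every Turing-recognizable language is recognized by a q-1AFA with one qubit.
\end{theorem}
\begin{proof}
Following \cite{Yak12}, we run a single round and replace every restart by acceptance. The round of Theorem \ref{thm:main} reads the input one way. For a member, the honest strategy gives a finite accepting tree.

For a nonmember, fix a strategy and follow a branch that sees only tails and main outcomes. Every node on it has positive probability. If it does not lead $\MM$ to the accepting state, it is infinite. Otherwise, the audit of the first false claim has a rejecting leaf or an infinite branch.
\end{proof}

For $d=1$, a q-1AFA is a classical alternating finite automaton and recognizes a regular language \cite{CKS81}. So the dimension is again optimal.

\begin{theorem}
For space-constructible $s\in\Omega(\log n)$, strong q-alternating machines with space $O(s)$ and one qubit recognize exactly $\DSPACE{2^{O(s)}}$.
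\end{theorem}
\begin{proof}
The upper bound holds for every fixed dimension \cite[Theorem 6]{Yak12}. Conversely, a language in $\DSPACE{2^{O(s)}}$ is decided in alternating time $2^{O(s)}$ \cite{CKS81}. We use one round of the protocol in Lemma \ref{lem:lower} for such a machine, without the delay. We count the steps on the work tape, reject if the time bound is exceeded, and replace every restart by acceptance. Then all paths halt. For a member, the honest strategy has no rejecting leaf. For a nonmember, the proof of Lemma \ref{lem:lower} shows that every strategy has one.
\end{proof}

\appendix

\section{The proof of Theorem \ref{thm:strong}}\label{app:strong}

We adapt the simulation of alternating machines in \cite{DS92,Yak12}. The whole tape is now kept in one amplitude. The extra basis state that \cite{Yak12} uses to lower the acceptance probability is replaced by a delay.

\begin{lemma}\label{lem:lower}
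$\DTIME{2^{O(n)}}\subseteq\qAM{2}{1}$, and $\DTIME{2^{2^{O(s)}}}\subseteq\qAM{2}{s}$ for $s$ as in Theorem \ref{thm:strong}. The error can be any $\epsilon>0$.
\end{lemma}
\begin{proof}
By \cite{CKS81}, the language is decided by an alternating machine $\mathcal A$ on $m$ cells, where $m=b(n+1)$ or $m=2^{bs(n)}$, respectively, for a constant $b$. The verifier can count to $m$ with its input head or its work tape. We may assume that the tape is a queue of length $m$: each step removes the first symbol and appends one symbol, according to a binary existential or universal choice. By adding a clock, we may also assume that all paths halt within $H=C^m$ steps, for a constant $C$.

We add a \textit{delay}. Before accepting, $\mathcal A$ counts through all numbers with $m-1$ digits in some base $D>C$. Thus rejecting paths have length at most $H$, and accepting paths have length at least $H'=D^{m-1}$. Let the final tape alphabet be $\{0,\ldots,B-1\}$, where $B$ is a power of two and $0$ is the blank.

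A vector proportional to $(1,y)^T$ stores the number $y$. For fixed rationals $\alpha\ne0$ and $\beta$, the map $y\mapsto\alpha y+\beta$ is implemented by the main element
\[
E=\frac1r\begin{pmatrix}1&0\\ \beta&\alpha\end{pmatrix},
\]
where $r$ is a large integer. The matrix $I-E^TE$ is rational and positive definite. By completing squares and using the four-square theorem, it is a finite sum of matrices $vv^T$ with rational $v$. This gives rational auxiliary elements, on which we restart. Since $E$ is invertible, the main outcome has probability at least a positive constant.

The queue $d_0\cdots d_{m-1}$ is stored as $y=\sum_i d_iB^i$. A round first loads the initial queue by using the maps $y\mapsto By+d$. In each step, the prover claims the first digit $d$. The verifier applies $y\mapsto(y-d)/B$ and tosses a coin.
\begin{itemize}
\item On heads, it asks for $m-1$ more digits and applies the corresponding map for each of them. Then it measures in the standard basis, rejects on $\ket2$, and restarts on $\ket1$.
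\item On tails, it obtains the choice of $\mathcal A$ from the prover if the state is existential, and from a coin if it is universal. To append the new symbol $d'$, it divides $y$ by $B$ exactly $m-1$ times, adds $d'$, and multiplies by $B$ exactly $m-1$ times.
\end{itemize}
Let $\theta=B^{-2m}/4$, and let $\delta\le\epsilon/2$ be a power of $\frac12$. If $\mathcal A$ rejects, the verifier rejects. If $\mathcal A$ accepts, the verifier uses $O(m)$ coins to accept with probability $\delta\theta$, and restarts otherwise. Every step is finite and ends the round with probability at least $\frac12$, so every round ends almost surely.

For a member, the honest prover sends true digits and follows a winning strategy. Then $\ell=0$ and $a>0$.

For a nonmember, fix a one-round strategy, and let $f$ be the probability that a false first digit is claimed. Consider the first such claim on a branch. After all $m$ digits have been processed on heads, $y$ is a nonzero multiple of $B^{-m}$. The measurement then rejects with probability $y^2/(1+y^2)\ge B^{-2m}/2$. Let $\mu$ be a power of $\frac12$ that bounds the success probability of each of our finitely many maps from below. Counting the coin and the $m$ maps, we get
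\[
\ell\ge\mu^m\theta f.
\]
To match the factor $\mu^m$, we let the verifier confirm each acceptance with $O(m)$ further coins, so that it accepts with probability $\delta\mu^m\theta$ in total when $\mathcal A$ accepts. This preserves perfect completeness. Without a false claim, $\mathcal A$ needs at least $H'$ steps to accept, and each of them requires tails. Hence
\[
a\le\delta\mu^m\theta\,(f+2^{-H'}).
\]

For some constant $b'$, the loading, and each step with a prescribed universal choice, is completed with probability at least $2^{-b'm}$. Follow a winning strategy of the universal player. Within $H$ steps, this branch meets a false claim or a rejecting state. Therefore
\[
\ell\ge\mu^m\theta\,2^{-b'm(H+1)}.
\]
Since $D>C$, we have $H'\ge b'm(H+1)$ for all but finitely many inputs, and these are decided by a table. So $a\le2\delta\ell\le\epsilon\ell$, and Lemma \ref{lem:rounds}(iii) applies.
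\end{proof}

For the upper bound, we use a descending chain of unions of subspaces, as in the termination analysis of Li, Yu, and Ying \cite{LYY12}. For a qubit, the length of this chain is only exponential.

\begin{lemma}\label{lem:upper}
Suppose that a one-qubit verifier for $\LL$ has perfect completeness and strong soundness, and has $K\ge n$ classical configurations on inputs of length $n$. Then $\LL$ is decidable in time $2^{O(K)}$.
\end{lemma}
\begin{proof}
An input is in $\LL$ if and only if some prover is rejected with probability 0. For a classical configuration $q$, let $W_k(q)$ be the set of lines $u\subset\mathbb C^2$ such that, from $(q,u)$, the prover can avoid rejection with certainty for $k$ steps. These sets decrease with $k$. We call the set of all lines \textit{full}.

For rejecting $q$, every $W_k(q)$ is empty, and for accepting $q$, every $W_k(q)$ is full. For any other $q$, the set $W_0(q)$ is full. Let $q_i$ be the successors of $q$. If the prover moves in $q$, then $W_{k+1}(q)=\bigcup_iW_k(q_i)$. If $\{E_i\}$ is applied in $q$, then
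\[
W_{k+1}(q)=\bigcap_i\{u: E_iu=0\mbox{ or }E_iu\in W_k(q_i)\}.
\]
For invertible $E_i$, the $i^{th}$ set in this intersection is $E_i^{-1}W_k(q_i)$. For singular $E_i$, it is either full or consists of the single line $\ker E_i$.

Let $C_j$ be the set of lines obtained from kernels of rank-one operation elements by applying at most $j$ inverses of invertible operation elements. For each $q$, consider the first $k$, if any, for which $W_k(q)$ is not full. Let $k_0<k_1<\cdots$ be the distinct indices obtained in this way. There are at most $K$ of them. The recurrences show, by induction on $j$, that a set which stops being full at $k_j$ is contained in $C_j$ from then on.

So every $W_k(q)$ is full or a subset of $C_K$. The set $C_K$ consists of $2^{O(K)}$ rational lines with $O(K)$-bit descriptions. Hence the iteration becomes stationary within $K(|C_K|+1)$ steps, and it can be carried out in time $2^{O(K)}$. The prover can remain inside the stationary sets forever, and cannot avoid rejection from outside them. It remains to look up the initial configuration and line.
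\end{proof}

Here $K=O(n)$ for a finite automaton, and $K=2^{O(s)}$ for space $O(s)$.

\section{The proof of Theorem \ref{thm:dec}}\label{app:dec}

We follow the method of Blondel, Jeandel, Koiran, and Portier \cite{BJKP05}; see \cite{BCD14} for its use with restricted sets of words. We need the decidability of the first-order theory of the reals with algebraic parameters \cite{Ta51}, and the following fact.

\begin{fact}\label{fact:closure}
\cite{DJK05,BJKP05}
Given finitely many orthogonal matrices with real algebraic entries, one can compute polynomial equations defining the closure of the group they generate.
\end{fact}

Fix an input. Form a finite graph on the classical configurations, with an edge for each unitary step and each possible reply of the prover. Label each edge by its rotation of the Bloch sphere. Replies and trivial measurements get the identity, and nontrivial measurements give no edges. Let $R(q,q')\subseteq SO(3)$ be the closure of the set of products along paths from $q$ to $q'$.

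We first show that $R(q,q')$ is effectively semialgebraic. Fix a vertex $b$ in a strongly connected component. The set $R(b,b)$ is a closed submonoid of a compact group, and hence a group. For each $q$ in the component, let $g_q$ and $h_q$ be the products along some path from $b$ to $q$ and some path from $q$ to $b$, respectively, with $g_b=h_b=I$. For an edge $q\to q'$ of the component with label $U$,
\[
g_{q'}^{-1}Ug_q=(h_{q'}g_{q'})^{-1}(h_{q'}Ug_q)\in R(b,b).
\]
The product along any closed path at $b$ telescopes into such elements. So they generate a dense subgroup of $R(b,b)$, and Fact \ref{fact:closure} applies. Inside the component, $R(q,q')=g_{q'}R(b,b)g_q^{-1}$. A path never returns to a component it has left, so a general $R(q,q')$ is a finite union of finite products of these compact sets and edge labels.

A nontrivial projective measurement of a qubit has the form $\frac12(I\pm w\cdot\sigma)$ and leaves the Bloch vector $\pm w$. So there are finitely many \textit{reset points} $y=(q_y,v_y)$, each a configuration together with a Bloch vector. They are the initial point and the two results $q^+,q^-$ of each configuration $q$ that measures along some $w_q$. Consider the following conditions on numbers $V_y\ge0$:
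\begin{itemize}
\item $V_y\ge1$ if the graph has a path from $q_y$ to an accepting configuration;
\item for every measuring $q$ and every $U\in R(q_y,q)$,
\[
V_y\ge\frac{1+w_q\cdot Uv_y}{2}\,V_{q^+}+\frac{1-w_q\cdot Uv_y}{2}\,V_{q^-}.
\]
\end{itemize}
The suprema of the acceptance probabilities from the reset points satisfy these conditions. This is clear when $U$ comes from a path, and it extends to the closure by continuity. Conversely, by induction on $j$, any solution bounds the probability of acceptance after at most $j$ measurements, for every prover. So it bounds the overall acceptance probability as well.

Therefore the input is a nonmember if and only if there is a solution whose value at the initial point is at most $\frac12$. This is a first-order sentence over the reals, which we can construct and decide. \qed

\end{document}
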